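\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mut}{\mathrm{mut}}

\title{A Short Proof of Eventual Sign Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman and Nakanishi conjectured that $c$-vectors become sign-coherent along sufficiently generic mutation sequences, whatever the initial coefficients. Burcroff and Neville proved that this happens with probability $1$ under random mutation of a connected quiver with mutation-infinite mutable part, building on Warkentin's theory of forks. We give a short proof of their theorem directly from the mutation rule. It rests on one invariant, a height function on the vertices that allows ties, and on one convex sequence. The same argument applies to skew-symmetrizable matrices.
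\end{abstract}

\maketitle

\section{Introduction}

\emph{Cluster algebras} are built from a quiver by repeating a local operation called \emph{mutation}. Mutation is allowed at the $n$ \emph{mutable} vertices and forbidden at the remaining \emph{frozen} ones, which encode the coefficients of the algebra. The \emph{$c$-vector} of a mutable vertex lists the signed numbers of arrows from it to the frozen vertices. A quiver is \emph{sign-coherent} if each $c$-vector is nonzero and has no two entries of opposite sign. Fomin and Zelevinsky \cite{FZ4} conjectured that a quiver whose $c$-vectors are the standard basis vectors stays sign-coherent under all mutations. This was proved by Derksen, Weyman and Zelevinsky \cite{DWZ}, and for skew-symmetrizable matrices by Gross, Hacking, Keel and Kontsevich \cite{GHKK}.

The \emph{asymptotic sign coherence conjecture} of Gekhtman and Nakanishi \cite{GN} predicts that along a generic infinite mutation sequence, sign coherence sets in even from arbitrary initial $c$-vectors. Burcroff and Neville \cite[Theorems 1.1 and 4.8]{BN} established the following probabilistic form of this prediction. Our purpose is to give it a short, self-contained proof.

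\begin{thm}[cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $Q$ is a connected quiver with at least one frozen vertex and with mutation-infinite mutable part. If $m_1,m_2,\dots$ are independent, uniformly random mutable vertices, then almost surely the sequence $m_1m_2\cdots$ is eventually sign-coherent on $Q$.
\end{thm}

Connectedness is left implicit in the statement in \cite{BN}. It is assumed in their Lemma~4.4, on which their proof depends, and the theorem fails without it (Remark~\ref{rem:connected}).

The proof has two parts, which meet at the notion of a \emph{book}: a quiver in which one multiple arrow forms an oriented triangle of large weights with every other vertex. First, an explicit sequence of $2n-4$ mutations makes a book sign-coherent, and no reduced continuation destroys this. Second, every quiver in the mutation class is a bounded number of mutations from a book. A random sequence therefore always has a chance, bounded away from zero, of becoming sign-coherent for good.

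The proof in \cite{BN} passes through \emph{ice forks}. It imports from Warkentin's thesis \cite{War} the Tree Lemma, the bound on the distance to a fork, and the procedure for absorbing one more vertex into a fork. It then inducts on the number of frozen vertices and tracks red and green vertices through three further lemmas. Here Lemma~\ref{lem:sorted} and Proposition~\ref{prop:book} do all of this work. The saving comes from never controlling the arrows among the vertices that have not yet been mutated. These vertices, frozen or not, share one height and are treated together. The only results we quote in the proof are two textbook facts from probability.

\textbf{Related work.}
The overall plan, to find an absorbing subtree within bounded distance of every quiver, is due to Warkentin \cite[Chapter 5]{War} and was adapted to frozen vertices in \cite{BN}. Our \emph{sorted} quivers are modeled on his forks, and Lemma~\ref{lem:sorted} is a variant of his rule for mutating a fork \cite[Lemma 2.5]{War}. His \emph{pre-forks} \cite[Definition 3.7]{War} correspond to a tie between two vertices; see \cite{Erv1} for an account of both notions. Orderings of the vertices of a fork appear in \cite{FN,EJLN} and are related to red and green vertices in \cite[Section 5]{BN}. Ervin \cite{Erv2} studied the persistence of sign coherence in forks. The role of arrows of weight at least $3$ goes back to Derksen and Owen \cite{DO}. Alternating mutations at two vertices were analyzed in \cite[Section 3]{GN} and \cite[Section 6.2]{BN}, and Lemma~\ref{lem:convex} is a quantitative relative of those results.

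\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sorted} shows that books lead to lasting sign coherence. Section~\ref{sec:random} shows how to reach a book and completes the proof of Theorem~\ref{thm:intro}. Section~\ref{sec:asym}, which is not needed for that proof, records two extensions.

\section{Preliminaries}\label{sec:prelim}

Our conventions follow \cite{BN}. We write $[x]_+=\max(x,0)$ and $[n]=\{1,\dots,n\}$.

\subsection{Quivers and mutation}

A \emph{quiver} $Q$ on a finite vertex set $V$ is given by a skew-symmetric integer matrix $(b_{ij})_{i,j\in V}$. When $b_{ij}>0$ we write $i\to j$ and call $b_{ij}$ the \emph{weight} of this arrow. The vertices in $[n]\subseteq V$ are \emph{mutable}, the others are \emph{frozen}, and entries indexed by two frozen vertices are ignored. We call $n$ the \emph{rank} and put $N=|V|$. The \emph{mutable part} $Q^{\mut}$ is the restriction of $Q$ to $[n]$.

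\begin{defn}
The \emph{mutation} of $Q$ at $k\in[n]$ is the quiver $\mu_k(Q)$ with entries
\begin{equation}\label{eq:mutation}
b'_{ij}=\begin{cases}
-b_{ij} & \text{if } k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+ & \text{otherwise.}
\end{cases}
\end{equation}
\end{defn}

The map $\mu_k$ is an involution and commutes with reversing every arrow. A \emph{mutation sequence} is a finite or infinite word $\M=m_1m_2\cdots$ in $[n]$. It is \emph{reduced} if consecutive letters are distinct. We write $Q^{(t)}_{\M}$ for the result of mutating $Q$ at $m_1,\dots,m_t$ in turn. A quiver is \emph{mutation-infinite} if mutation sequences produce infinitely many quivers from it. If $Q^{\mut}$ is mutation-infinite then $n\geq3$, since in smaller rank mutation only reverses the arrows of $Q^{\mut}$.

We call $Q$ \emph{connected} if $Q^{\mut}$ is connected and every frozen vertex has a mutable neighbor. Mutation at $k$ creates arrows only between neighbors of $k$, so it cannot make a disconnected quiver connected. Being an involution, it therefore preserves connectedness.

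\subsection{Sign coherence}

We will obtain a slightly stronger property than sign coherence, in which no $c$-vector has a zero entry.

\begin{defn}
A quiver is \emph{strongly sign-coherent} if, for each mutable $i$, the numbers $b_{iu}$ with $u$ frozen are all positive or all negative. An infinite sequence $\M$ is \emph{eventually (strongly) sign-coherent} on $Q$ if $Q^{(t)}_{\M}$ is (strongly) sign-coherent for all large $t$.
\end{defn}

\subsection{Random sequences}

A \emph{random mutation sequence} has independent letters, each uniform in $[n]$. We use two standard facts \cite[Chapter 4]{Dur}.
\begin{itemize}
\item \emph{Gambler's ruin.} Let $n\geq3$. A walk on $\Z$ that starts at $1$ and takes independent steps, equal to $-1$ with probability $1/n$ and to $+1$ otherwise, reaches $0$ with probability $1/(n-1)$.
\item \emph{L\'evy's zero--one law.} If an event $E$ is determined by $m_1,m_2,\dots$, then $\mathbb P(E\mid m_1,\dots,m_t)$ converges almost surely to the indicator of $E$.
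\end{itemize}

\section{Books and eventual sign coherence}\label{sec:sorted}

\begin{defn}\label{def:book}
A quiver is a \emph{book} with \emph{spine} $p\to q$ if $p$ and $q$ are mutable, $w=b_{pq}\geq3$, and
\[
b_{qv}\geq w \quad\text{and}\quad b_{vp}\geq w \qquad\text{for every vertex } v\neq p,q.
\]
\end{defn}

Nothing is required of the arrows that avoid $p$ and $q$. The goal of this section is the following result.

\begin{thm}\label{thm:trap}
Let $Q$ be a book of rank $n\geq3$ with spine $p\to q$ and remaining mutable vertices $k_1,\dots,k_{n-2}$. Let $\M$ be a reduced mutation sequence that begins with
\[
k_1\,p\;k_2\,p\;\cdots\;k_{n-2}\,p.
\]
Then $Q^{(t)}_{\M}$ is strongly sign-coherent for all $t\geq 2n-4$.
\end{thm}

We prove it by assigning heights to the vertices so that arrows point upward, apart from light arrows that pass over the vertex about to be mutated.

\begin{defn}\label{def:sorted}
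A \emph{height function} is a map $h\colon V\to\Z$ that vanishes on the frozen vertices. We say that $Q$ is \emph{sorted at} a mutable vertex $k$ by $h$ if every pair $(i,j)$ with $h(i)<h(j)$ satisfies at least one of the following:
\begin{enumerate}
\item[(S1)] $b_{ij}\geq2$;
\item[(S2)] $h(i)<h(k)<h(j)$ and $b_{ji}\leq\max(b_{ik},b_{kj})$.
\end{enumerate}
\end{defn}

There is no condition on two vertices of equal height. If $k$ is one of two vertices of different heights, then (S2) is unavailable, so (S1) holds for that pair.

\begin{lem}\label{lem:sorted}
Suppose $Q$ is sorted at $k$ by $h$, and let $b'_{ij}$ be the entries of $\mu_k(Q)$.
\begin{enumerate}
\item[(a)] If $i,j\neq k$ and $h(i)<h(j)$, then $b'_{ij}\geq2$. If in addition $i\to k\to j$ in $Q$, then $b'_{ij}\geq\max(b_{ik},b_{kj})$.
\item[(b)] Let $\ell$ be a mutable vertex with $h(\ell)\neq h(k)$. Form $h'$ from $h$ by moving $k$ strictly below all other vertices if $h(\ell)<h(k)$, and strictly above them if $h(\ell)>h(k)$. Then $\mu_k(Q)$ is sorted at $\ell$ by $h'$.
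\end{enumerate}
\end{lem}

\begin{proof}
(a) A path $j\to k\to i$ in $Q$ would force $h(j)\leq h(k)\leq h(i)$, so there is none. Hence
\[
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+ .
\]
If $(i,j)$ satisfies (S1), both claims follow at once. If it satisfies (S2), then $b_{ik},b_{kj}\geq2$, and with $c=\max(b_{ik},b_{kj})$ we get $b'_{ij}\geq-c+2c=c\geq2$.

(b) Reversing all arrows and negating $h$ preserves Definition~\ref{def:sorted}, so we may assume $h(\ell)<h(k)$. Pairs that avoid $k$ satisfy (S1) by part (a). Since $k$ is now lowest, the remaining pairs are $(k,j)$ with $j\neq k$.

If $h(j)\leq h(\ell)$, then $h(j)<h(k)$, so $b'_{kj}=b_{jk}\geq2$ and (S1) holds.

If $h(j)>h(\ell)$, then $h'(k)<h'(\ell)<h'(j)$. As $b'_{jk}=b_{kj}$, condition (S2) will follow from $b_{kj}\leq b'_{\ell j}$. Apply part (a) to $(\ell,j)$. Its first claim gives this inequality when $b_{kj}\leq0$. Otherwise $\ell\to k\to j$ in $Q$, and its second claim gives the inequality.
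\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Put $h_1(q)=-1$, $h_1(p)=1$, and $h_1=0$ elsewhere. Then $Q$ is sorted at $m_1=k_1$ by $h_1$. Indeed, the pairs $(q,v)$ and $(v,p)$ with $v\neq p,q$ satisfy (S1), and $(q,p)$ satisfies (S2) because $b_{pq}\leq b_{qk_1}$.

Call a vertex \emph{alone} if no other vertex has its height. We claim that for each $t$, the quiver $Q^{(t-1)}_{\M}$ is sorted at $m_t$ by a height function $h_t$ for which $p,q,m_1,\dots,m_{t-1}$ are alone. This holds for $t=1$; suppose it holds for $t$. One of the distinct vertices $m_t,m_{t+1}$ is alone: for $t<2n-4$ one of them is $p$, and for $t\geq2n-4$ every mutable vertex is alone. So their heights differ, and Lemma~\ref{lem:sorted}(b) supplies $h_{t+1}$. It makes $m_t$ alone, and vertices that were alone remain so. This proves the claim.

Now let $t\geq2n-4$ and let $i$ be mutable. Since $i$ is alone, it lies strictly above or strictly below the common height of the frozen vertices. If $i\neq m_t$, Lemma~\ref{lem:sorted}(a) shows that in $Q^{(t)}_{\M}$ the numbers $b_{iu}$ with $u$ frozen are all negative or all positive. If $i=m_t$, the same holds in $Q^{(t-1)}_{\M}$ by (S1), and mutation at $i$ negates all of these numbers.
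\end{proof}

\begin{exmp}
Take the book with spine $1\to2$ and other vertices $3,u,v$, where $u,v$ are frozen. Give weight $3$ to every arrow at $1$ or $2$, and add a path $u\to3\to v$ with weights $1$. The table follows the heights and the $c$-vectors $c_i=(b_{iu},b_{iv})$ of $Q^{(t)}_{\M}$ along $\M=312$.
\[
\begin{array}{c|c|c|ccc}
t & m_t & h_t & c_1 & c_2 & c_3\\ \hline
0 & & & (-3,-3) & (3,3) & (-1,1)\\
1 & 3 & 2<\{3,u,v\}<1 & (-6,-3) & (3,6) & (1,-1)\\
2 & 1 & 2<\{u,v\}<1<3 & (6,3) & (3,6) & (-17,-10)\\
3 & 2 & 1<2<\{u,v\}<3 & (24,39) & (-3,-6) & (-17,-10)
\end{array}
\]
The vector $c_3$ becomes sign-coherent once vertex $3$ leaves the height of $u$ and $v$.
\end{exmp}

\section{Almost sure eventual sign coherence}\label{sec:random}

We reach a book by mutating alternately at the two ends of an arrow of weight $w\geq3$. The next lemma says that each neighbor of this arrow violates the inequalities of Definition~\ref{def:book} for only a bounded number of steps, whatever its initial weights.

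\begin{lem}\label{lem:convex}
Let $w\geq3$, and let $x_{-1},x_0,x_1,\dots$ be integers, not all zero, such that
\[
x_{t-1}+x_{t+1}=w[x_t]_+\qquad(t\geq0).
\]
Then the indices $t$ with $x_t<w$ form an interval with at most $7$ elements.
\end{lem}

\begin{proof}
Since $w[x_t]_+\geq2x_t$, the sequence is convex, so these indices form an interval. Suppose that eight consecutive terms are less than $w$. The middle six satisfy $w[x_t]_+<2w$, so they are at most $1$. The middle four then satisfy $w[x_t]_+\leq2$, so they are at most $0$. The middle two now satisfy $x_{t-1}+x_{t+1}=0$, so the middle four all vanish. Running the recurrence in both directions shows that every term vanishes, a contradiction.
\end{proof}

\begin{prop}\label{prop:book}
If $Q$ is connected and $Q^{\mut}$ is mutation-infinite, then some sequence of at most $5^{\binom n2}+8N^2$ mutations turns $Q$ into a book.
\end{prop}

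\begin{proof}
Call an arrow \emph{heavy} if it joins two mutable vertices and has weight at least $3$. Only $5^{\binom n2}$ quivers on $[n]$ have no heavy arrow. So some mutation sequence creates one, and a shortest such sequence, which repeats no mutable part, has length at most $5^{\binom n2}$.

We may thus start from a heavy arrow $p\to q$, of weight $w$. Let $D$ be the set of vertices adjacent to $p$ or $q$, and note that $p,q\in D$. Mutate alternately at $p$ and $q$, beginning with $p$. Each step reverses the heavy arrow. Denote this arrow by $p_t\to q_t$ after $t$ steps, so that the next mutation is at $p_t$.

Fix $v\neq p,q$. Let $x_t$ be the entry $b_{vp_t}$ after $t$ steps, and let $x_{-1}$ be the initial value of $b_{qv}$. Since $q_{t+1}=p_t$ and $p_{t+1}=q_t$, the rule \eqref{eq:mutation} shows that $b_{q_tv}=x_{t-1}$ after $t$ steps and that
\[
x_{t+1}=-x_{t-1}+w[x_t]_+ .
\]
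If $v\notin D$, this sequence is zero, so $v$ never becomes adjacent to $p$ or $q$. If $v\in D$, Lemma~\ref{lem:convex} shows that $\min(x_{t-1},x_t)<w$ for at most $8$ values of $t$. Some $t\leq8N$ avoids these values for every $v\in D\setminus\{p,q\}$. Stop there and rename $p_t,q_t$ as $p,q$. We now have
\[
b_{qv}\geq w\quad\text{and}\quad b_{vp}\geq w\qquad\text{for all } v\in D\setminus\{p,q\}.
\]

If $D=V$, the quiver is a book. Otherwise, by connectedness, some mutable $k\in D$ has a neighbor $z\notin D$. Then $k\neq p,q$, so the arrow $k\to p$ is heavy. Every vertex of $D\cup\{z\}$ is adjacent to $k$ or $p$. Repeating the procedure with $k\to p$ in place of $p\to q$ therefore enlarges $D$, and we reach a book after at most $N$ rounds.
\end{proof}

We can now prove Theorem~\ref{thm:intro}, in a slightly stronger form.

\begin{thm}\label{thm:main}
If $Q$ is connected and $Q^{\mut}$ is mutation-infinite, then a random mutation sequence $\M$ is almost surely eventually strongly sign-coherent on $Q$.
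\end{thm}

\begin{proof}
Let $E$ be the event in question, and put $L=5^{\binom n2}+8N^2+2n$. Condition on $m_1,\dots,m_t$. Proposition~\ref{prop:book} gives a word that turns $Q^{(t)}_{\M}$ into a book, say with spine $p\to q$. Append $k_1\,p\,k_2\,p\cdots p\,k_{n-2}$ to this word and call the result $\mathbf W$, so that $\mathbf W$ has fewer than $L$ letters. By Theorem~\ref{thm:trap}, the word $\mathbf W\mathbf R$ takes $Q^{(t)}_{\M}$ to a strongly sign-coherent quiver for every finite reduced word $\mathbf R$ that begins with $p$.

With probability at least $n^{-L}$, the next letters of $\M$ spell $\mathbf Wp$. Suppose they do. At each later time, let $\mathbf R$ be the reduced word obtained from the letters read after $\mathbf W$ by cancelling equal adjacent letters. Because mutations are involutions, the current quiver is the result of applying $\mathbf W\mathbf R$ to $Q^{(t)}_{\M}$. Initially $\mathbf R=p$. Until it first becomes empty, $\mathbf R$ begins with $p$, and each new letter shortens it by one with probability $1/n$ and lengthens it by one otherwise. By gambler's ruin, it never becomes empty with probability $1-\frac1{n-1}\geq\frac12$, and in that case $E$ occurs. Hence
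\[
\mathbb P(E\mid m_1,\dots,m_t)\geq\tfrac12\,n^{-L}\qquad\text{for all } t.
\]
By L\'evy's zero--one law, the indicator of $E$ is almost surely positive. Thus $\mathbb P(E)=1$.
\end{proof}

\begin{rem}\label{rem:connected}
Some hypothesis of connectedness is necessary. Given any quiver with frozen vertices $u$ and $v$, add a mutable vertex $k$ whose only arrows are $u\to k\to v$. No mutation sequence ever makes the $c$-vector of $k$ sign-coherent.

For eventual sign coherence it is enough, however, that each component of $Q^{\mut}$ is mutation-infinite and has a frozen neighbor. Mutations in one component change no arrow at a vertex of another, and the letters of $\M$ in a given component form a random mutation sequence for it. So Theorem~\ref{thm:main} applies to each component together with its frozen neighbors.
\end{rem}

\section{Asymptotic sign coherence and skew-symmetrizable matrices}\label{sec:asym}

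Gekhtman and Nakanishi fix the mutable part and the mutation sequence, and then let the coefficients vary. Let $Q$ have no frozen vertices. For $a\in\Z^n$, attach a frozen vertex $u$ with $b_{iu}=a_i$, and let $\sigma^{(t)}_{\M}(a)$ be the vector of signs of $(b_{1u},\dots,b_{nu})$ after the first $t$ mutations of $\M$. The closing paragraph of \cite{BN} raises the question of whether a typical sequence works for all coefficients at once. For random sequences this follows by countability.

\begin{cor}
Let $Q$ be connected and mutation-infinite. Almost surely, a random mutation sequence $\M$ has the following property: for all nonzero $a,a'\in\Z^n$, we have $\sigma^{(t)}_{\M}(a)=\sigma^{(t)}_{\M}(a')$ for all large $t$.
\end{cor}

\begin{proof}
For one pair $(a,a')$, attach both frozen vertices and apply Theorem~\ref{thm:main}. There are only countably many pairs.
\end{proof}

This does not settle the conjecture of \cite{GN}, which concerns every monotone balanced sequence. That conjecture is posed for skew-symmetrizable matrices, and \cite[Section 7]{BN} anticipates an extension to this setting by way of a generalization of forks. Our proof needs only a change of constants.

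\begin{prop}
Let $(b_{ij})_{i\in V,\,j\in[n]}$ be an integer matrix with no zero row, whose principal part is skew-symmetrizable, indecomposable and mutation-infinite. Under a random mutation sequence, almost surely there is a time after which the frozen entries of each column are all positive or all negative.
\end{prop}

\begin{proof}
We use the standard rescaling \cite[Section 8]{FZ2}. Choose $d_i>0$ with $d_ib_{ij}=-d_jb_{ji}$ for $i,j\in[n]$, and put $d_u=\max_{i\in[n]}d_i$ for frozen $u$. Set $s_{ij}=\sqrt{d_i/d_j}\,b_{ij}$ and $s_{ju}=-s_{uj}$. This rescaling preserves signs and commutes with mutation, and $(s_{ij})$ is a quiver with real weights. Throughout its mutation class, nonzero entries have absolute value at least $1$, because $s_{ij}^2=|b_{ij}b_{ji}|$ for mutable $i,j$ and $|s_{uj}|\geq|b_{uj}|$. This is the only consequence of integrality used in Section~\ref{sec:sorted}.

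Replace $3$ by $\sqrt5$ in the definitions of a book and of a heavy arrow. Only finitely many principal parts have no heavy arrow, since these satisfy $|b_{ij}b_{ji}|\leq4$. In Lemma~\ref{lem:convex}, deleting $r$ terms from each end of a run of terms less than $w$ leaves terms less than $w(2/w)^r$. For $r=8$ and $w\geq\sqrt5$ this bound is less than $1$, so the remaining terms are nonpositive. As before, there cannot be four of them, so the lemma holds with $19$ in place of $7$. The proofs of Proposition~\ref{prop:book} and Theorem~\ref{thm:main} now apply with larger constants.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} A.~Burcroff and S.~Neville, \emph{Eventual sign coherence}, arXiv:2605.12865 (2026).

\bibitem{DO} H.~Derksen and T.~Owen, \emph{New graphs of finite mutation type}, Electron. J. Combin. \textbf{15} (2008), R139.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

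\bibitem{Dur} R.~Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{Erv1} T.~J.~Ervin, \emph{New hereditary and mutation-invariant properties arising from forks}, Electron. J. Combin. \textbf{31} (2024), P1.16.

\bibitem{Erv2} T.~J.~Ervin, \emph{Unrestricted red size and sign-coherence}, arXiv:2401.14958 (2024).

\bibitem{EJLN} T.~J.~Ervin, B.~Jackson, K.~Lee and S.~D.~Nguyen, \emph{Geometry of $C$-vectors and $C$-matrices for mutation-infinite quivers}, arXiv:2410.08510 (2024).

\bibitem{FN} S.~Fomin and S.~Neville, \emph{Cyclically ordered quivers}, arXiv:2406.03604 (2024).

\bibitem{FZ2} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

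\bibitem{GN} M.~Gekhtman and T.~Nakanishi, \emph{Asymptotic sign coherence conjecture}, arXiv:1904.00971 (2019).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{War} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, Dissertation, Technische Universit\"at Chemnitz, 2014. Results are numbered as quoted in \cite{BN,Erv1}.

\end{thebibliography}

\end{document}
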